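\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{Tur\'an numbers of theta graphs with few paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\cP}{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta_{\ell,t}$ be the union of $t$ internally disjoint paths of length $\ell$ with common ends. We show that the Tur\'an number of $\Theta_{\ell,t}$ has order $n^{1+1/\ell}$ as soon as $t>2^{\lfloor \ell/2\rfloor}$, by an explicit construction. For general $\ell$, the only earlier construction was random and needed $t$ to be of the form $\ell^{O(\ell^2)}$.
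\end{abstract}

\section{Introduction}

For a graph $F$, let $\ex(n,F)$ be the largest number of edges in an $F$-free graph on $n$ vertices. When $F$ is bipartite, even the order of magnitude of this function is usually unknown. Often a counting argument gives a plausible upper bound, and the difficulty is to find graphs that attain it.

The best-known instance is the even cycle problem. Bondy and Simonovits \cite{BondySimonovits} proved that $\ex(n,C_{2\ell})=O_\ell(n^{1+1/\ell})$. Matching constructions have been known since the 1960s for $\ell=2$ \cite{Brown,ErdosRenyiSos} and for $\ell\in\{3,5\}$ \cite{Benson}, but none has been found for any other $\ell$.

The cycle $C_{2\ell}$ is the case $t=2$ of the \emph{theta graph} $\Theta_{\ell,t}$, in which two vertices are connected by $t$ internally disjoint paths of length $\ell$. Faudree and Simonovits \cite{FaudreeSimonovits} extended the upper bound to all $t$, proving that
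\begin{equation}\label{eq:upper}
  \ex(n,\Theta_{\ell,t})=O_{\ell,t}\bigl(n^{1+1/\ell}\bigr).
\end{equation}
Conlon \cite{Conlon} used the random polynomial method of \cite{BlagojevicBukhKarasev,BukhRandom} to show that \eqref{eq:upper} is tight once $t$ is large in terms of $\ell$. Bukh and Tait \cite{BukhTait} then bounded the implied constant by $O_\ell(t^{1-1/\ell})$, and showed that this dependence on $t$ is correct for odd $\ell$.

Let $t(\ell)$ be the least $t\geq 2$ for which \eqref{eq:upper} is tight. The even cycle problem asks whether $t(\ell)=2$. Apart from the cases $\ell\in\{2,3,5\}$, it is known that $t(4)\leq 3$, by a construction of Verstra\"ete and Williford \cite{VerstraeteWilliford}. For $\ell\geq 6$ we know of no bound other than the one from Conlon's construction. There the paths between two vertices are the solutions of about $\ell^2$ equations of degree polynomial in $\ell$, which leads to a bound of the form $\ell^{O(\ell^2)}$. We reduce this to $2^{\lfloor \ell/2\rfloor}+1$.

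\begin{theorem}\label{thm:main}
Fix $\ell\geq 2$ and $t>2^{\lfloor \ell/2\rfloor}$. Then
\[
  \ex(n,\Theta_{\ell,t})\geq \bigl(\tfrac12-o(1)\bigr)n^{1+1/\ell}.
\]
In particular, $\ex(n,\Theta_{\ell,t})$ has order $n^{1+1/\ell}$.
\end{theorem}

For example, the Tur\'an numbers of $\Theta_{6,9}$ and $\Theta_{7,9}$ have orders $n^{7/6}$ and $n^{8/7}$.

The graphs behind Theorem~\ref{thm:main} are explicit, and we bound the number of all short paths in them, disjoint or not. Call a walk $v_0v_1\dotsb v_\rho$ \emph{non-backtracking} if $v_{j-1}\neq v_{j+1}$ for all $0<j<\rho$.

\begin{theorem}\label{thm:construction}
Let $\ell\geq 2$, and let $q\geq \ell+2$ be an odd prime power. There is an explicit graph $G$ with at most $q^\ell$ vertices and at least $\frac12q^{\ell+1}-O_\ell(q^\ell)$ edges that has the following property. For every $1\leq r\leq \ell$ and all vertices $v,v'$, the number of non-backtracking walks from $v$ to $v'$ whose length lies in $\{r,r-2,r-4,\dotsc\}$ is at most
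\[
  2^{\max(0,\,r-\lceil \ell/2\rceil)}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $r=\ell$ and letting $q$ be the largest prime with $q^\ell\leq n$, since $q\sim n^{1/\ell}$ by the prime number theorem.

For odd $\ell$, the blow-up argument of Bukh and Tait can be applied to $G$. It gives the correct dependence on $t$, with an explicit constant, throughout the range of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:blowup}
Fix an odd $\ell\geq 3$ and $t>T$, where $T=2^{(\ell-1)/2}$. Put $m=\lfloor (t+1)/(T+2)\rfloor$. Then
\[
  \ex(n,\Theta_{\ell,t})\geq \bigl(2^{-1-1/\ell}-o(1)\bigr)m^{1-1/\ell}n^{1+1/\ell}.
\]
\end{theorem}

Our results do not reach $t=2$, and for $\ell\leq 5$ the special constructions above give smaller values of $t$. We do not know whether $t(\ell)$ is subexponential in~$\ell$.

Section~\ref{sec:two} shows the idea of the proof in the case $\ell=2$. Section~\ref{sec:general} proves Theorem~\ref{thm:construction} in general, apart from one lemma that is proved in Section~\ref{sec:singular}. Theorem~\ref{thm:blowup} is proved in Section~\ref{sec:blowup}.\medskip

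\textbf{Related work.} The corresponding problem for $K_{s,t}$ asks how large $t$ must be for $\ex(n,K_{s,t})$ to have order $n^{2-1/s}$. The explicit norm graphs \cite{KollarRonyaiSzabo,AlonRonyaiSzabo} show that $t>(s-1)!$ suffices, and Bukh \cite{BukhBicliques} obtained an exponential bound by a random construction. As in the analysis of norm graphs, we show that a polynomial system has finitely many solutions and then bound their number by its degree.

The use of products of $2\times2$ matrices to control short cycles goes back to Margulis \cite{Margulis}. Our graphs are relatives of the congruence quotients of the tree of $\mathrm{SL}_2$ over a function field, studied by Serre \cite{Serre} and Morgenstern \cite{Morgenstern}. The generic vertices of Section~\ref{sec:general} are modelled on the very stable vector bundles of Drinfeld and Laumon \cite{Laumon}. The principle that very stability makes a determinant map finite appears in the work of Pauly and Pe\'on-Nieto \cite{PaulyPeonNieto}. We use none of this theory in the proofs.

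\section{Case \texorpdfstring{$\ell=2$}{l=2}}\label{sec:two}
In this section we construct a graph in which two distinct vertices have at most two common neighbors. There are quicker ways to do so, but this one generalizes. We use the adjugate
\[
  \adj\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}.
\]
It is linear in the matrix, and it satisfies $W\adj W=(\det W)I$.

The vertices are the pairs $(x,y)\in\F_q^2$ with $x\neq 0$. Distinct vertices $(x,y)$ and $(x',y')$ are adjacent if $x'=y+\alpha x$ and $x=y'+\alpha x'$ for some $\alpha\in\F_q$. A vertex has at most one edge with a given parameter $\alpha$, and its degree is at least $q-2$.

Consider a path of length two from $(x,y)$ to $(x',y')$, whose edges have parameters $\alpha_0\neq\alpha_1$. Put $\lambda_0=\alpha_0$, $\lambda_1=\alpha_1-\alpha_0$ and $\lambda_2=-\alpha_1$. The adjacency equations give $(y,x)W=(x',y')$, where
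\[
  W=\begin{pmatrix}0&1\\1&\lambda_0\end{pmatrix}
    \begin{pmatrix}0&1\\1&\lambda_1\end{pmatrix}
    \begin{pmatrix}0&1\\1&\lambda_2\end{pmatrix}
   =\begin{pmatrix}a&1+b\\1+c&*\end{pmatrix}
\]
with $a=\lambda_1$, $b=\lambda_1\lambda_2$ and $c=\lambda_0\lambda_1$. As $a\neq0$, the triple $(a,b,c)$ determines the path.

Since $\det W=-1$, we also have $(x',y')\adj W=-(y,x)$. Taking one coordinate from each of the two vector equations, we find that
\[
  ya+x(1+c)=x'\qquad\text{and}\qquad x'(1+b)-y'a=x.
\]
Because $x$ and $x'$ are nonzero, $b$ and $c$ are affine functions of $a$. Finally, $\lambda_0+\lambda_1+\lambda_2=0$ implies $a^2+b+c=0$. This is a monic quadratic equation for $a$, so there are at most two paths.

\section{General case}\label{sec:general}
\paragraph{Outline.}
We replace $x$ and $y$ by vectors of length $\lceil\ell/2\rceil$, and encode a walk by a $2\times2$ matrix $W$ of polynomials in one variable. The ends of the walk impose linear conditions on $W$, and further linear conditions on $\adj W$. The only nonlinear condition that we keep is that $\det W$ is a prescribed constant. In the presence of the linear conditions, it amounts to just $\lfloor\ell/2\rfloor$ quadratic equations.

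The danger is that these equations may have infinitely many solutions over the algebraic closure. In that case they have a solution at infinity, which is a matrix of rank one. Such a matrix factors into a column and a row. The column is constrained only by the first vertex of the walk, and the row only by the last. We can therefore eliminate all solutions at infinity, for all pairs of vertices at once, by deleting a small set of vertices.

\paragraph{Generic pairs.}
Put $N=\lceil \ell/2\rceil$. Since $q\geq 2N+1$, we may fix nonzero $s_1,\dotsc,s_N\in\F_q$ with distinct squares. Let $S=\diag(s_1,\dotsc,s_N)$. Let $K$ be the algebraic closure of $\F_q$, and let $\cP_d\subset K[s]$ be the span of the monomials $s^j$ with $0\leq j\leq d$ and $j\equiv d\pmod 2$. In particular, $\cP_{-1}=\{0\}$.

\begin{definition}
For $x,y\in\F_q^N$ and $0\leq m<N$, let $M_m(x,y)$ be the $N\times(m+1)$ matrix with columns
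\[
  S^mx,\quad S^{m-1}y,\quad S^{m-2}x,\quad S^{m-3}y,\quad\dotsc,
\]
where the exponent decreases to $0$. The pair $(x,y)$ is \emph{generic} if, for each $0\leq m<N$, every $(m+1)\times(m+1)$ minor of $M_m(x,y)$ is nonzero.
\end{definition}

Taking $m=0$ shows that, in a generic pair, all coordinates of $x$ are nonzero.

\begin{lemma}\label{lem:generic}
Generic pairs have the following properties.
\begin{enumerate}[label=(\alph*)]
\item \label{gen:many} At most $N2^Nq^{2N-1}$ pairs are not generic.
\item \label{gen:shift} If $(x,y)$ is generic, then so is $(x,y+\lambda Sx)$ for every $\lambda\in\F_q$.
\item \label{gen:zeros} Let $(x,y)$ be generic and $m\geq 0$. If $u_1\in\cP_{m-1}$ and $u_2\in\cP_m$ are not both zero, then $y_iu_1(s_i)+x_iu_2(s_i)=0$ for at most $m$ indices~$i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definition involves $2^N-1$ minors, each a polynomial of degree at most $N$ in the $2N$ coordinates of $x$ and $y$. At $x=y=(1,\dotsc,1)$ each of them is a nonzero Vandermonde determinant, up to sign. By the Schwartz--Zippel lemma, each minor vanishes on at most $Nq^{2N-1}$ pairs, which gives \ref{gen:many}.

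Replacing $y$ by $y+\lambda Sx$ adds to each column $S^jy$ a multiple of the preceding column $S^{j+1}x$. This leaves the minors unchanged, which gives \ref{gen:shift}.

Part \ref{gen:zeros} is trivial if $m\geq N$. Otherwise the vector $\bigl(y_iu_1(s_i)+x_iu_2(s_i)\bigr)_{i=1}^N$ is a nontrivial linear combination of the columns of $M_m(x,y)$. Any $m+1$ rows of this matrix are independent, so the vector has at most $m$ zero coordinates.
\end{proof}

\paragraph{The graph.}
If $\ell$ is even, the vertices of $G$ are all the generic pairs. If $\ell$ is odd, they are the generic pairs $(x,y)$ with $y_1=0$. Distinct vertices $(x,y)$ and $(x',y')$ are adjacent if there are $\alpha,\beta\in\F_q$ such that
\begin{equation}\label{eq:adjacent}
  x'=y+\alpha Sx\qquad\text{and}\qquad x=y'+\beta Sx',
\end{equation}
where for even $\ell$ we also require that $\alpha=\beta$. This relation is symmetric. The numbers $\alpha$ and $\beta$ are determined by the edge, and we call them its \emph{parameters} at $(x,y)$ and at $(x',y')$, respectively.

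A vertex $(x,y)$ has at most one edge with a given parameter $\alpha$. Indeed, $\alpha$ determines $x'$. Then $\beta$ is determined by the condition $\beta=\alpha$ if $\ell$ is even, and by the condition $y'_1=0$ if $\ell$ is odd. Finally, $y'=x-\beta Sx'$.

\begin{lemma}\label{lem:edges}
The graph $G$ has at most $q^\ell$ vertices and at least $\frac12q^{\ell+1}-O_\ell(q^\ell)$ edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generic}\ref{gen:shift}, exactly a $1/q$ fraction of the generic pairs satisfy $y_1=0$. Hence, by Lemma~\ref{lem:generic}\ref{gen:many}, the number of vertices lies between $q^\ell-O_\ell(q^{\ell-1})$ and $q^\ell$, for either parity of $\ell$.

Given a vertex $v=(x,y)$ and $\alpha\in\F_q$, put $x'=y+\alpha Sx$. Suppose that $(x',x)$ is generic and $x'\neq x$. Choose $\beta$ and $y'$ as in the preceding paragraph, which is possible since $x'_1\neq0$. The pair $(x',y')$ is generic by Lemma~\ref{lem:generic}\ref{gen:shift}, so $v$ has an edge with parameter $\alpha$.

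Only $O_\ell(q^{2N-1})$ pairs $(x',x)$ are non-generic or have $x'=x$. Each arises from at most one choice of $(v,\alpha)$ if $\ell=2N-1$, and from at most $q$ choices if $\ell=2N$. So all but $O_\ell(q^\ell)$ choices of $(v,\alpha)$ give an edge, and every edge is counted at most twice.
\end{proof}

\paragraph{From walks to matrices.}
For the rest of the proof, fix $1\leq r\leq\ell$ and vertices $v=(x,y)$ and $v'=(x',y')$. Call a walk from $v$ to $v'$ \emph{admissible} if it is non-backtracking and its length $\rho$ satisfies $\rho\leq r$ and $\rho\equiv r\pmod2$.

Let $v_0\dotsb v_\rho$ be admissible, and write $v_j=(x^{(j)},y^{(j)})$. Let $\alpha_j$ and $\beta_j$ be the parameters of the edge $v_jv_{j+1}$ at $v_j$ and at $v_{j+1}$. Set
\[
  x^{(-1)}=y,\qquad x^{(\rho+1)}=y',\qquad \beta_{-1}=\alpha_\rho=0.
\]
For every $0\leq j\leq\rho$ we then have
\[
  x^{(j+1)}=y^{(j)}+\alpha_jSx^{(j)}\qquad\text{and}\qquad x^{(j-1)}=y^{(j)}+\beta_{j-1}Sx^{(j)}.
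\]
Putting $\lambda_j=\alpha_j-\beta_{j-1}$ and subtracting, we obtain
\begin{equation}\label{eq:recurrence}
  x^{(j+1)}=x^{(j-1)}+\lambda_jSx^{(j)}\qquad(0\leq j\leq\rho).
\end{equation}
For $0<j<\rho$, the two edges of the walk at $v_j$ are distinct, so they have distinct parameters at $v_j$. Thus
\begin{equation}\label{eq:nonzero}
  \lambda_1,\dotsc,\lambda_{\rho-1}\neq0.
\end{equation}
The \emph{matrix of the walk} is
\[
  W=g_{\lambda_0}g_{\lambda_1}\dotsb g_{\lambda_\rho},\qquad\text{where}\quad
  g_\lambda=\begin{pmatrix}0&1\\1&\lambda s\end{pmatrix}.
\]

\begin{lemma}\label{lem:injective}
Distinct admissible walks have distinct matrices.
\end{lemma}
\begin{proof}
The sequence $\lambda_0,\dotsc,\lambda_\rho$ determines the walk. Indeed, $\alpha_0=\lambda_0$ determines $v_1$ and $\beta_0$, then $\alpha_1=\lambda_1+\beta_0$ determines $v_2$ and $\beta_1$, and so on. It remains to recover this sequence from $W$, which we do by the Euclidean algorithm.

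Let $p_j$ be the top left entry of $g_{\lambda_j}\dotsb g_{\lambda_\rho}$, and let $p_{-1}=W_{21}$. Multiplying out shows that $p_\rho=0$, that $p_{\rho-1}=1$, and that
\[
  p_{j-1}=\lambda_js\,p_j+p_{j+1}\qquad(0\leq j<\rho).
\]
By \eqref{eq:nonzero}, we have $\deg p_j=\rho-1-j$ for $0\leq j<\rho$. So $W_{11}=p_0$ vanishes exactly when $\rho=0$, and in that case $W_{22}=\lambda_0s$. If $\rho>0$, then $\lambda_0s$ is the quotient on division of $W_{21}$ by $W_{11}$. We may then pass to $g_{\lambda_0}^{-1}W$ and repeat.
\end{proof}

\paragraph{Linear conditions.}
Put $\varepsilon=(-1)^{r+1}$, and for $1\leq i\leq N$ define the nonzero row vectors $e_i=(y_i,x_i)$ and $e'_i=(x'_i,y'_i)$. The matrix $W$ of an admissible walk satisfies $\det W=\varepsilon$, since each factor has determinant $-1$. It also has the following properties.
\begin{enumerate}[label=W\arabic*.,ref=W\arabic*]
\item \label{W:degree} For $a,b\in\{1,2\}$ we have $W_{ab}\in\cP_{r+a+b-3}$.
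\item \label{W:zero} $W(0)=g_0^{r+1}$.
\item \label{W:trace} If $r=2N$, then the coefficient of $s$ in $\tr W$ is zero.
\item \label{W:ends} For all $i$ we have $e_iW(s_i)=e'_i$ and $e'_i\adj W(s_i)=\varepsilon e_i$.
\end{enumerate}
To see \ref{W:degree}, note that multiplication by $g_\lambda$ on the right replaces the columns $c_1,c_2$ by $c_2,\ c_1+\lambda sc_2$. So $W_{ab}\in\cP_{\rho+a+b-3}$ by induction on $\rho$. Property \ref{W:zero} holds because $g_0^2=I$. If $r=2N$, then both $\ell$ and $\rho$ are even, and the coefficient in \ref{W:trace} equals
\[
  \sum_{j=0}^{\rho}\lambda_j\tr\bigl(g_0^j\diag(0,1)\,g_0^{\rho-j}\bigr)
  =\sum_{j=0}^{\rho}\lambda_j=\sum_{j=0}^{\rho-1}(\alpha_j-\beta_j)=0.
\]
The first equation in \ref{W:ends} is the $i$th coordinate of \eqref{eq:recurrence}, iterated along the walk. The second follows on multiplying the first by $\adj W(s_i)$.

Since the adjugate is linear, \ref{W:degree}--\ref{W:ends} are affine-linear conditions on a $2\times2$ matrix over $K[s]$. We may assume that some admissible walk exists; let $W_0$ be its matrix. The matrices satisfying \ref{W:degree}--\ref{W:ends} then form a coset $W_0+L$, where $L$ is the finite-dimensional $K$-vector space of matrices $X$ such that
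\begin{enumerate}[label=L\arabic*.,ref=L\arabic*]
\item \label{L:degree} $X_{ab}\in\cP_{r+a+b-3}$ for $a,b\in\{1,2\}$;
\item \label{L:zero} $X(0)=0$;
\item \label{L:trace} if $r=2N$, then the coefficient of $s$ in $\tr X$ is zero;
\item \label{L:ends} $e_iX(s_i)=0$ and $e'_i\adj X(s_i)=0$ for all $i$.
\end{enumerate}
The next lemma is the reason for keeping only the generic pairs.

\begin{lemma}[Proved in Section~\ref{sec:singular}]\label{lem:singular}
If $X\in L$ and $\det X=0$, then $X=0$.
\end{lemma}

\paragraph{Counting the walks.}
We use B\'ezout's inequality in the following form \cite[Example~12.3.1]{Fulton}: the common zero set of $k$ quadratic forms in a projective space over $K$ has at most $2^k$ irreducible components.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Put $k=\max(0,r-N)$. By Lemmas~\ref{lem:edges} and~\ref{lem:injective}, it suffices to show that at most $2^k$ matrices $X\in L$ satisfy $\det(W_0+X)=\varepsilon$.

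Let $X\in L$ be arbitrary, and put $W=W_0+X$. By \ref{W:degree}, the polynomial $\det W-\varepsilon$ is even and has degree at most $2r$. By \ref{W:zero}, it vanishes at $0$. By \ref{W:ends},
\[
  \det W(s_i)\,e_i=e_iW(s_i)\adj W(s_i)=e'_i\adj W(s_i)=\varepsilon e_i,
\]
so it vanishes at every $s_i$ as well. It is therefore divisible by
\[
  D(s)=s^2\prod_{i=1}^N(s^2-s_i^2),
\]
which has degree $2N+2$. Hence
\begin{equation}\label{eq:quadrics}
  \det(W_0+X)-\varepsilon=D(s)\sum_{j=0}^{k-1}Q_j(X)s^{2j}.
\end{equation}
Division by $D$ is a linear operation, so each $Q_j$ is a polynomial function of degree at most two on $L$. Let $\widetilde Q_j$ be its homogeneous part of degree two. Comparing the parts of \eqref{eq:quadrics} that have degree two in $X$ gives
\[
  \det X=D(s)\sum_{j=0}^{k-1}\widetilde Q_j(X)s^{2j}.
\]
By Lemma~\ref{lem:singular}, the forms $\widetilde Q_j$ have no common zero in $L$ other than $0$.

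Homogenize each $Q_j$ to a quadratic form on $L\oplus K$, and let $Z$ be the common zero set of these $k$ forms in the corresponding projective space. We have just shown that $Z$ misses the hyperplane at infinity. A projective variety of positive dimension meets every hyperplane, so $Z$ is finite. B\'ezout's inequality now gives $\abs{Z}\leq2^k$. By \eqref{eq:quadrics}, the points of $Z$ are exactly the matrices $X$ that we had to count.
\end{proof}

\section{Singular matrices}\label{sec:singular}
Here we prove Lemma~\ref{lem:singular}. A nonzero singular matrix in $L$ is the product of a scalar polynomial, a column and a row. We show that each point $s_i$ costs two units of degree: either two from the scalar, or one each from the column and the row. The total exceeds what \ref{L:degree} allows.

\begin{proof}[Proof of Lemma~\ref{lem:singular}]
Suppose that $X\in L$ is nonzero and $\det X=0$.

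\paragraph{Part 1 (factorization):}
The columns of $X$ span a line in $K(s)^2$. Choose a vector $u=(u_1,u_2)^{\mathsf T}$ on this line whose entries are coprime polynomials. Every column of $X$ is then a polynomial multiple of $u$, so
\[
  X=f\begin{pmatrix}u_1\\u_2\end{pmatrix}\begin{pmatrix}w_1&w_2\end{pmatrix}
\]
with $f\in K[s]$ nonzero and $w_1,w_2\in K[s]$ coprime. The factors $f$, $u$ and $w=(w_1,w_2)$ are unique up to nonzero constants. By coprimality, neither $u$ nor $w$ vanishes at any point of $K$.

Let $J=\diag(-1,1)$. Condition \ref{L:degree} implies that $X(-s)=\varepsilon JX(s)J$. By uniqueness, $f(-s)$, $u(-s)$ and $w(-s)$ are constant multiples of $f(s)$, $Ju(s)$ and $w(s)J$, respectively. Substituting $-s$ for $s$ a second time shows that the constants are $\pm1$. Hence $f$ is even or odd. Moreover, one of $u_1,u_2$ is even and the other is odd, and the same holds for $w_1,w_2$. Here the zero polynomial counts as both even and odd.

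With the convention $\deg0=-\infty$, put
\[
  m=\max(\deg u_1+1,\ \deg u_2),\qquad m'=\max(\deg w_1+1,\ \deg w_2).
\]
Then $u_1\in\cP_{m-1}$, $u_2\in\cP_m$, $w_1\in\cP_{m'-1}$ and $w_2\in\cP_{m'}$. Choose $a,b\in\{1,2\}$ with $\deg u_a=m+a-2$ and $\deg w_b=m'+b-2$. Applying \ref{L:degree} to the entry $X_{ab}=fu_aw_b$ yields
\begin{equation}\label{eq:budget}
  \deg f+m+m'\leq r+1.
\end{equation}

\paragraph{Part 2 (degrees of the column and the row):}
Let $A=\{i:f(s_i)\neq0\}$. Note that
\[
  \adj X=f\begin{pmatrix}w_2\\-w_1\end{pmatrix}\begin{pmatrix}u_2&-u_1\end{pmatrix}.
\]
Since $u(s_i)$ and $w(s_i)$ are nonzero, \ref{L:ends} implies that for every $i\in A$,
\[
  y_iu_1(s_i)+x_iu_2(s_i)=0\qquad\text{and}\qquad -y'_iw_1(s_i)+x'_iw_2(s_i)=0.
\]
Both $(x,y)$ and $(x',y')$ are generic. Applying Lemma~\ref{lem:generic}\ref{gen:zeros} to the first with the polynomials $u_1,u_2$, and to the second with $-w_1,w_2$, we obtain
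\begin{equation}\label{eq:factors}
  m\geq\abs{A}\qquad\text{and}\qquad m'\geq\abs{A}.
\end{equation}

\paragraph{Part 3 (degree of the scalar):}
We claim that $f$ vanishes at $0$ to order at least $r+2-2N$. By \ref{L:zero} we have $f(0)=0$, which proves the claim if $r\leq2N-1$.

As $r\leq\ell\leq2N$, the only other case is $r=2N$. Let $c$ be the coefficient of $s$ in $f$. The coefficient of $s$ in $X$ is the matrix $C=c\,u(0)w(0)$. By the parity statement in Part~1, each of $u(0)$ and $w(0)$ has exactly one nonzero entry. So $C$ has at most one nonzero entry. Since $r$ is even, \ref{L:degree} shows that $X_{12}$ and $X_{21}$ are even polynomials, and so $C$ is diagonal. By \ref{L:trace} it has trace zero. Therefore $C=0$ and $c=0$, which proves the claim.

Because $f$ is even or odd, it also vanishes at both $s_i$ and $-s_i$ for every $i\notin A$. These points are distinct and nonzero. Thus
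\[
  \deg f\geq(r+2-2N)+2(N-\abs{A})=r+2-2\abs{A}.
\]
Together with \eqref{eq:factors}, this gives $\deg f+m+m'\geq r+2$, contradicting \eqref{eq:budget}.
\end{proof}

\section{Lower bound for many paths}\label{sec:blowup}
In this section we deduce Theorem~\ref{thm:blowup}. The argument follows \cite[Section~5]{BukhTait}, with the graph of Theorem~\ref{thm:construction} in place of a random algebraic graph.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $q$ be the largest prime with $2mq^\ell\leq n$, and let $G$ be the graph from Theorem~\ref{thm:construction}. Let $G'$ be its bipartite double cover: the vertex set is $V(G)\times\{0,1\}$, and $(v,0)$ is adjacent to $(v',1)$ whenever $vv'\in E(G)$. Non-backtracking walks from a fixed vertex of $G'$ project injectively to non-backtracking walks in $G$. So any two vertices of $G'$ are joined by at most $T$ non-backtracking walks of odd length at most $\ell$.

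Obtain $H$ from $G'$ by taking $m$ copies of each vertex, and joining two copies whenever the originals are adjacent. Then $H$ has at most $n$ vertices, and
\[
  e(H)=2m^2e(G)\geq(1-o(1))\,m^2\Bigl(\frac{n}{2m}\Bigr)^{1+1/\ell}.
\]
It remains to show that $H$ is $\Theta_{\ell,t}$-free.

Take a family of internally disjoint paths of length $\ell$ between two vertices of $H$, which are copies of $a,b\in V(G')$. Since $\ell$ is odd and $G'$ is bipartite, $a\neq b$. At most $2(m-1)$ of the paths have an internal vertex that is a copy of $a$ or $b$.

Each of the other paths projects to a walk from $a$ to $b$ that visits $a$ and $b$ only at its ends. In this walk, replace a segment of the form $uzu$ by $u$ for as long as possible. Such a vertex $u$ occurs twice, so it is neither $a$ nor $b$. We therefore end with a non-backtracking walk from $a$ to $b$ of odd length between $3$ and $\ell$. The original path passes through a copy of the second vertex of this walk. There are at most $T$ possibilities for that vertex, and each has $m$ copies. Hence the family contains at most
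\[
  2(m-1)+Tm\leq t-1
\]
paths, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AlonRonyaiSzabo} N.~Alon, L.~R\'onyai and T.~Szab\'o. Norm-graphs: variations and applications. \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.
\bibitem{Benson} C.~T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.} 18 (1966), 1091--1094.
\bibitem{BlagojevicBukhKarasev} P.~V.~M. Blagojevi\'c, B.~Bukh and R.~Karasev. Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. \emph{Israel J. Math.} 197 (2013), 199--214.
\bibitem{BondySimonovits} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{Brown} W.~G. Brown. On graphs that do not contain a Thomsen graph. \emph{Canad. Math. Bull.} 9 (1966), 281--285.
\bibitem{BukhRandom} B.~Bukh. Random algebraic construction of extremal graphs. \emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.
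\bibitem{BukhBicliques} B.~Bukh. Extremal graphs without exponentially small bicliques. \emph{Duke Math. J.} 173 (2024), 2039--2062.
\bibitem{BukhTait} B.~Bukh and M.~Tait. Tur\'an numbers of theta graphs. \emph{Combin. Probab. Comput.} 29 (2020), 495--507. arXiv:1804.10014.
\bibitem{Conlon} D.~Conlon. Graphs with few paths of prescribed length between any two vertices. \emph{Bull. Lond. Math. Soc.} 51 (2019), 1015--1021.
\bibitem{ErdosRenyiSos} P.~Erd\H{o}s, A.~R\'enyi and V.~T. S\'os. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.
\bibitem{FaudreeSimonovits} R.~J. Faudree and M.~Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica} 3 (1983), 83--93.
\bibitem{Fulton} W.~Fulton. \emph{Intersection Theory}, second edition. Springer, 1998.
\bibitem{KollarRonyaiSzabo} J.~Koll\'ar, L.~R\'onyai and T.~Szab\'o. Norm-graphs and bipartite Tur\'an numbers. \emph{Combinatorica} 16 (1996), 399--406.
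\bibitem{Laumon} G.~Laumon. Un analogue global du c\^one nilpotent. \emph{Duke Math. J.} 57 (1988), 647--671.
\bibitem{Margulis} G.~A. Margulis. Explicit constructions of graphs without short cycles and low density codes. \emph{Combinatorica} 2 (1982), 71--78.
\bibitem{Morgenstern} M.~Morgenstern. Ramanujan diagrams. \emph{SIAM J. Discrete Math.} 7 (1994), 560--570.
\bibitem{PaulyPeonNieto} C.~Pauly and A.~Pe\'on-Nieto. Very stable bundles and properness of the Hitchin map. \emph{Geom. Dedicata} 198 (2019), 143--148.
\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.
\bibitem{VerstraeteWilliford} J.~Verstra\"ete and J.~Williford. Graphs without theta subgraphs. \emph{J. Combin. Theory Ser. B} 134 (2019), 76--87.
\end{thebibliography}

\end{document}
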